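\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{parskip}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ques}[equation]{Question}

\newcommand{\bi}{\boldsymbol{i}}
\newcommand{\I}{\mathcal{I}}

\title{$L^q$-spectra of self-affine measures:\\ counterexamples without split binomial sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fraser, Lee, Morris and Yu used estimates for split binomial sums to show that a closed form proposed by Fraser for the $L^q$-spectrum of a diagonal self-affine measure can fail when $q>1$. We prove their theorem, including its quantitative bound, by showing that a certain sum of $2^k$ terms has every term at most $2^{-k}$. The same inequality shows that the bound is an equality. We treat their counterexample to the Falconer--Miao formula in the same way, and also compute the spectrum directly from the geometry of the cylinders.
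\end{abstract}

\section{Introduction and summary of results}

For planar self-affine measures defined by suitably separated diagonal maps, the $L^q$-spectrum was determined by Feng and Wang \cite{FW} through a variational formula and by Fraser \cite{Fraser} through a pressure equation. Fraser obtained a closed form under an additional hypothesis and asked whether that hypothesis is needed. Fraser, Lee, Morris and Yu \cite[Section 3.1]{FLMY} showed that it is, by exhibiting two-map systems whose spectrum lies below the proposed value by an explicit amount for every $q>1$. Our purpose is to give a short proof of this result, see Theorem \ref{main}.

We know of three earlier approaches. The original one groups words by their digit counts, finds the exponential growth rate of the two halves of a binomial sum, deduces the pressure at the proposed value, and then estimates the distance to the true value. Kolossv\'ary \cite[Proposition 4.4]{Kol} obtained an exact formula from a variational principle for sponges, writing out the calculation for the contraction ratios $1/2$ and $1/4$. Qiu and Wang \cite[Corollary 2.5]{QW} found a closed form for all diagonal systems with the rectangular open set condition, by minimising along a curve of exponents. The exact value in Theorem \ref{main} is a special case of their formula, so what we offer here is the proof and not the value.

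The proof rests on the observation that the complicated upper bound in \cite{FLMY} is just a linear function of $q$. If the pressure sum is evaluated at this bound instead of at the proposed value, it can be estimated term by term, because all cylinders of a given level have the same area. The bound then needs no binomial estimate, variational principle or optimisation. Apart from the definitions, the only input is the classical formula for the spectrum of a self-similar measure, which identifies the quantities in the statement.

We also read off the order of the phase transition at $q=1$, see Corollary \ref{phase}, and give a second, geometric computation of the spectrum which uses no earlier results, see Theorem \ref{geometric}. Finally, Theorem \ref{generic} recovers the counterexample of \cite[Section 4.1]{FLMY} to the formula of Falconer and Miao \cite{FM,Miao}, again with equality in the bound.

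\section{Preliminaries}

Let $\{S_i\}_{i\in\I}$ be a finite family of affine contractions of $\mathbb{R}^n$ and let $\{p_i\}_{i\in\I}$ be a positive probability vector. The associated \emph{self-affine measure} is the unique Borel probability measure with $\mu=\sum_i p_i\,\mu\circ S_i^{-1}$. For a word $\bi=(i_1,\dots,i_k)\in\I^k$ we put $S_{\bi}=S_{i_1}\circ\dots\circ S_{i_k}$ and $p(\bi)=p_{i_1}\cdots p_{i_k}$.

\begin{defn}[$L^q$-spectrum]
The \emph{$L^q$-spectrum} of $\mu$ is
\[
\tau_\mu(q)=\lim_{\rho\to0}\frac{\log\int\mu(B(x,\rho))^{q-1}\,d\mu(x)}{-\log\rho},
\]
whenever the limit exists.
\end{defn}

We use the following classical fact, see \cite{Riedi} and \cite[Chapter 17]{Falconer}. If the maps are similarities with ratios $r_i$ and satisfy the open set condition, then for $q>0$ the spectrum exists and is determined by
\begin{equation}\label{selfsimilar}
\sum_{i\in\I}p_i^q\,r_i^{\tau_\mu(q)}=1.
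\end{equation}

\section{Diagonal systems and the $L^q$-spectrum}

We recall the notation of \cite{Fraser}. Suppose that each $S_i$ acts on $\mathbb{R}^2$ with linear part $\operatorname{diag}(c_i,d_i)$, where $c_i,d_i\in(0,1)$. The rectangle $S_{\bi}([0,1]^2)$ has width $c(\bi)=c_{i_1}\cdots c_{i_k}$ and height $d(\bi)=d_{i_1}\cdots d_{i_k}$. Call the larger of these $\alpha_1(\bi)$ and the smaller $\alpha_2(\bi)$. The projections of $\mu$ to the two coordinate axes are self-similar measures, whose spectra we denote by $\tau_1$ and $\tau_2$. Let $\tau_{\bi}=\tau_1$ if $c(\bi)\geq d(\bi)$, and $\tau_{\bi}=\tau_2$ otherwise.

\begin{defn}[Moment scaling function]
For $t\in\mathbb{R}$ and $q>0$, let
\[
\psi^{t,q}(\bi)=p(\bi)^q\,\alpha_1(\bi)^{\tau_{\bi}(q)}\,\alpha_2(\bi)^{t-\tau_{\bi}(q)},
\qquad
P(t,q)=\lim_{k\to\infty}\Big(\sum_{\bi\in\I^k}\psi^{t,q}(\bi)\Big)^{1/k}.
\]
The limit exists and is strictly decreasing in $t$, and $\gamma(q)$ is the unique solution of $P(\gamma(q),q)=1$, see \cite[Lemmas 2.2 and 2.3]{Fraser}.
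\end{defn}

The interest of $\gamma$ is that $\tau_\mu=\gamma$ whenever some open rectangle contains its images under the $S_i$ as disjoint subsets \cite[Theorem 2.6]{Fraser}. The candidate closed forms $\gamma_A$ and $\gamma_B$ are defined by
\begin{equation}\label{AB}
\sum_{i\in\I}p_i^q\,c_i^{\tau_1(q)}d_i^{\gamma_A(q)-\tau_1(q)}=1,
\qquad
\sum_{i\in\I}p_i^q\,d_i^{\tau_2(q)}c_i^{\gamma_B(q)-\tau_2(q)}=1,
\end{equation}
and the problem posed in \cite[Question 2.14]{Fraser} amounts to the following.

\begin{ques}\label{question}
Does $\gamma(q)$ equal $\min\{\gamma_A(q),\gamma_B(q)\}$ whenever this minimum is at least $\tau_1(q)+\tau_2(q)$?
\end{ques}

\subsection{The family of counterexamples}

The next statement is the theorem of Fraser, Lee, Morris and Yu, with equality in \eqref{bound} where they have ``$\leq$''. Since $s>2s=\tau_1(q)+\tau_2(q)$ in this example, it gives a negative answer to Question \ref{question}.

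\begin{thm}\label{main}
Suppose that $c>d>0$ and $c+d\leq1$, and let $\mu$ be the self-affine measure given by the weights $(1/2,1/2)$ and the maps
\[
S_1(x,y)=(cx,\ dy),\qquad S_2(x,y)=(dx+1-d,\ cy+1-c).
\]
For every $q>1$, the numbers $\gamma_A(q)$ and $\gamma_B(q)$ have a common value $s<0$, and
\begin{equation}\label{bound}
\gamma(q)=s-\frac{2\log\left(\frac{2(d/c)^{s/2}}{(d/c)^s+1}\right)}{\log(cd)}
=\frac{2(q-1)\log2}{\log(cd)}<s.
\end{equation}
\end{thm}

\begin{proof}
Both projections of $\mu$ are self-similar with ratios $c,d$ and equal weights, and satisfy the open set condition since $c+d\leq1$. By \eqref{selfsimilar} and \eqref{AB}, each of $\tau_1(q)$, $\tau_2(q)$, $\gamma_A(q)$, $\gamma_B(q)$ is the solution $s$ of $c^s+d^s=2^q$. This is negative because $q>1$.

Put $r=\sqrt{cd}$ and define $g$ by
\[
r^g=2^{q-1}=\frac{c^s+d^s}{2}.
\]
The fraction inside the logarithm in \eqref{bound} is $2r^s/(c^s+d^s)=r^{s-g}$, so both formulae in \eqref{bound} are equal to $g$. The numbers $c^s$ and $d^s$ are distinct and exceed $1$, so their average lies strictly between their geometric mean $r^s$ and their product $r^{2s}$. As $r<1$, this says that
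\begin{equation}\label{between}
2s<g<s.
\end{equation}
Every word $\bi\in\I^k$ has $\alpha_1(\bi)\alpha_2(\bi)=r^{2k}$, and hence $\alpha_2(\bi)\leq r^k$. Since $g-2s>0$,
\begin{equation}\label{key}
\psi^{g,q}(\bi)=2^{-kq}\,r^{2ks}\,\alpha_2(\bi)^{g-2s}\leq2^{-kq}\,r^{kg}=2^{-k}.
\end{equation}
There are $2^k$ words, so $P(g,q)\leq1$ and $\gamma(q)\leq g<s$. This is the full assertion of \cite{FLMY}.

To get equality, let $k$ be even and call a word \emph{balanced} if it contains each letter $k/2$ times. There are $\binom{k}{k/2}\geq2^k/(k+1)$ such words, and they have $\alpha_1(\bi)=\alpha_2(\bi)=r^k$. They therefore give equality in \eqref{key} and contribute at least $1/(k+1)$ to the sum. Thus $P(g,q)=1$.
\end{proof}

The idea of comparing $\psi^{t,q}$ with a multiplicative weight $p(\bi)^qc(\bi)^xd(\bi)^{t-x}$ comes from Fraser \cite{Fraser}, whose choices $x=\tau_1(q)$ and $t-x=\tau_2(q)$ lead to $\gamma_A$ and $\gamma_B$. The formula of Qiu and Wang \cite{QW} optimises over the intermediate values of $x$. In these terms \eqref{key} is the symmetric choice $x=t/2$, for which the weight is the same for all words of a given length.

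For the rest of the paper $\mu$ is the measure in Theorem \ref{main}, $r=\sqrt{cd}$, and
\[
D=\frac{\log2}{\log(1/r)}.
\]
Thus $r^D=1/2$ and $g=(1-q)D$. Also $D<1$, because $r<(c+d)/2\leq1/2$.

\subsection{The phase transition}

It was shown in \cite[Section 3.2]{FLMY} that $\tau_\mu$ is differentiable but not analytic at $q=1$, and it was asked there how many derivatives exist. This question was taken up in \cite{Kol}. The answer can also be read off from Theorem \ref{main}.

\begin{cor}\label{phase}
The function $\tau_\mu=\gamma$ is continuously differentiable on $(0,\infty)$ and has no second derivative at $q=1$.
\end{cor}

\begin{proof}
The open unit square contains its two images as disjoint subsets, so $\tau_\mu=\gamma$. Let $s=s(q)$ be the analytic function defined by $c^s+d^s=2^q$. If $0<q\leq1$, then $\tau_1(q)=\tau_2(q)=s\geq0$ and
\[
\sum_{\bi\in\I^k}\psi^{s,q}(\bi)=\sum_{\bi\in\I^k}2^{-kq}\max\{c(\bi)^s,d(\bi)^s\}\in[1,2],
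\]
since $2^{-kq}c(\bi)^s$ and $2^{-kq}d(\bi)^s$ each sum to $1$. Hence $\gamma(q)=s(q)$ for $0<q\leq1$, whereas $\gamma(q)=(1-q)D$ for $q>1$. With $\lambda=\frac12\log(c/d)$, the equation for $s$ reads $r^s\cosh(\lambda s)=2^{q-1}$, that is,
\[
s(q)=(1-q)D+\frac{\log\cosh(\lambda s(q))}{\log(1/r)}.
\]
As $s(1)=0$, we find $s'(1)=-D$ and $s''(1)=\lambda^2D^2/\log(1/r)>0$. So the two branches have the same value and slope at $q=1$, but different second derivatives.
\end{proof}

\subsection{A geometric computation of the spectrum}

Theorem \ref{main} concerns $\gamma$, and passing to $\tau_\mu$ uses Fraser's theorem. The following independent argument works with the measure itself and explains why the spectrum is linear for $q>1$. It is a variant of the familiar count of the cylinders that meet a small ball, applied to the long sides of the cylinders of one fixed level.

\begin{thm}\label{geometric}
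For all $x\in\mathbb{R}^2$ and $0<\rho<1/2$ we have $\mu(B(x,\rho))\leq8(2\rho)^D$. Moreover, $\tau_\mu(q)=(1-q)D$ for all $q>1$.
\end{thm}

\begin{proof}
The measure $\mu$ is the average of the $2^k$ probability measures $\mu\circ S_{\bi}^{-1}$, $\bi\in\I^k$, which are carried by the rectangles $S_{\bi}([0,1]^2)$. Since $c+d\leq1$, the projections of these rectangles to either axis have disjoint interiors. Each rectangle has area $r^{2k}$, and so has width or height at least $r^k$.

An open interval of length $r^k$ meets at most two members of a family of intervals with disjoint interiors and lengths at least $r^k$. Hence an open axis-parallel square of side $r^k$ meets at most two rectangles of width at least $r^k$, and at most two of height at least $r^k$. Its measure is therefore at most $4\cdot2^{-k}$. Choosing $k$ with $r^{k+1}\leq2\rho<r^k$ gives
\[
\mu(B(x,\rho))\leq4\cdot2^{-k}=8r^{(k+1)D}\leq8(2\rho)^D.
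\]

Now let $k$ be the least even integer with $2r^k\leq\rho$. The rectangles of the balanced words of length $k$ are squares of diameter less than $\rho$. Each has measure at least $2^{-k}$, and their union has measure at least $\binom{k}{k/2}2^{-k}\geq1/(k+1)$. Therefore, for $q>1$,
\[
\frac{2^{-k(q-1)}}{k+1}\leq\int\mu(B(x,\rho))^{q-1}\,d\mu(x)\leq\big(8(2\rho)^D\big)^{q-1}.
\]
Since $k\sim\log\rho/\log r$, both bounds are $\rho^{(q-1)D+o(1)}$ as $\rho\to0$.
\end{proof}

\section{Generalised $q$-dimensions in the generic setting}

Let $T_1=\operatorname{diag}(c,d)$ and $T_2=\operatorname{diag}(d,c)$ be the linear parts of the maps above, and fix $q>1$. Falconer's generic value \cite{FalconerLq} for the generalised $q$-dimension is the unique $t=d_q(T_1,T_2,\mu)$ satisfying
\begin{equation}\label{dq}
\lim_{k\to\infty}\Big(\sum_{\bi\in\I^k}\phi^t(T_{\bi})^{1-q}\,2^{-kq}\Big)^{1/k}=1.
\end{equation}
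Here $\phi^t$ is the singular value function. We need it only for $0\leq t\leq1$, where $\phi^t(T_{\bi})=\alpha_1(\bi)^t$. For this system the closed form suggested in \cite{FM,Miao} is the solution $u=u(q)$ of
\[
c^{u(1-q)}+d^{u(1-q)}=2^q.
\]
The second counterexample theorem of \cite{FLMY} is the following statement with ``$\geq$'' in place of the first equality.

\begin{thm}\label{generic}
For every $q>1$,
\[
d_q(T_1,T_2,\mu)=u+\frac{2\log\left(\frac{2(c/d)^{u(q-1)/2}}{(c/d)^{u(q-1)}+1}\right)}{(q-1)\log(cd)}=D>u.
\]
\end{thm}

\begin{proof}
We have $u=s/(1-q)$, so the long expression is the one in \eqref{bound} divided by $1-q$. It thus equals $g/(1-q)=D$, which exceeds $u$ by \eqref{between}. Since $0<D<1$, every $\bi\in\I^k$ satisfies
\[
\phi^D(T_{\bi})=\alpha_1(\bi)^D\geq r^{kD}=2^{-k},
\]
with equality for balanced words. At $t=D$ each term of the sum in \eqref{dq} is therefore at most $2^{-k}$, and for even $k$ the sum lies between $1/(k+1)$ and $1$. Hence $t=D$ solves \eqref{dq}.
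\end{proof}

\end{document}
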